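# Orders and one-dimensional actions of random triangular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen both theorems of Orlef on the random triangular group $\Gamma(n,p)$. We lower the constant for non-left-orderability from $0.3012$ to $0.244$. For Conradian orders we find the exact threshold, $p=(0.1147\ldots)n^{-2}$. We determine all left-orderable quotients for $p\ge n^{-2}$, and all actions on the circle by homeomorphisms for $p\ge 60n^{-2}$. Non-trivial quotients and actions of these kinds disappear exactly when the last generator enters a relator, at $p\sim(\log n)/(24n^2)$.

## 1. Introduction

Let $S$ be a set of $n$ generators, and let $W$ be the set of cyclically reduced words of length 3 in the letters $S^\pm=S\cup S^{-1}$. The random triangular group is $\Gamma=\Gamma(n,p)=\langle S\mid R\rangle$, where $R$ contains each word of $W$ independently with probability $p$. "A.a.s." means with probability tending to 1 as $n\to\infty$. A generator is *unused* if it occurs in no relator.

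### Previous results

Orlef [O] proved the following.

* **(A)** If $p>cn^{-2}$ with $c>\frac18\log_{4/3}2\approx0.3012$, then a.a.s. $\Gamma$ is trivial or not left-orderable.
* **(B)** If $p\ge(1+\varepsilon)(\log n)n^{-2}$, then a.a.s. $\Gamma$ has no non-trivial left-orderable quotient.

He noted that bounds for random NAE-3-SAT should improve (A). The upper bound $2.215$ of [ACIM] would give $c>0.277$. Numerical estimates put the NAE-3-SAT threshold near $2.1$, so that method is not expected to pass $c\approx0.26$.

Antoniuk, Łuczak and Świątkowski [ALŚ] showed that a.a.s. $\Gamma$ is free for $p\le cn^{-2}$ with $c$ small, and maps onto $\mathbb Z$ for $p\le(\log n)/(25n^2)$. They also proved property (T) for $p\ge C(\log n)n^{-2}$. By Navas [N], orientation-preserving $C^{1+\alpha}$ actions on the circle with $\alpha>1/2$ then have finite image. This does not cover actions by homeomorphisms. I know of no stronger results on orders or circle actions in this model.

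### New results

**Theorem 1.** *If $p\ge0.244\,n^{-2}$, then a.a.s. $\Gamma$ is trivial or not left-orderable.*

For $p<n^{-3/2-\varepsilon}$ the group is a.a.s. infinite (Żuk; see [O, Theorem 1.1]), so the words "trivial or" can then be dropped.

The next theorem removes the logarithm from (B), as far as unused generators allow, and extends it to the circle. Homeomorphisms need not preserve orientation. Since $\mathrm{Homeo}(\mathbb R)$ embeds in $\mathrm{Homeo}(S^1)$, actions on the line are included.

**Theorem 2.** *Let $p\ge n^{-2}$. A.a.s. there is a set $U\subseteq S$ with $|U|\le 1/(24pn)$ such that $Q=\Gamma/\langle\!\langle S\setminus U\rangle\!\rangle$ is the free product of a free group $F$ and some number of groups of order 2, and the following hold.*

*(a) Every homomorphism from $\Gamma$ to a left-orderable group factors through $\Gamma\to Q\to F$.*

*(b) If $p\ge60n^{-2}$, every homomorphism $\Gamma\to\mathrm{Homeo}(S^1)$ factors through $Q$.*

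*(c) If $p\ge(\log n)/(40n^2)$, then $U$ is the set of unused generators and $Q$ is free on $U$.*

These descriptions are complete, because $F$ is left-orderable and $Q$ embeds in $\mathrm{PSL}_2(\mathbb R)$.

Couple all values of $p$ by giving the words independent uniform labels in $[0,1]$ and taking as relators those with label at most $p$. Let $\tau$ be the least $p$ at which no generator is unused. The optimal form of (B) is as follows.

**Theorem 3.** *A.a.s. $\Gamma(n,p)$ maps onto $\mathbb Z$ for all $p<\tau$, while for all $p\ge\tau$ it has no non-trivial left-orderable quotient and no non-trivial action on the circle. For $p=(\log n+t)/(24n^2)$ with $t$ fixed, each of these last two properties has probability tending to $e^{-e^{-t}}$.*

A group is *locally indicable* if every non-trivial finitely generated subgroup maps onto $\mathbb Z$. This is equivalent to having a Conradian left order [DNR]. For such orders we obtain (A) with the optimal constant. Let $\xi_*=2.149\ldots$ be the positive root of $\xi(e^\xi-1)=3(e^\xi-1-\xi)$, and put
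$$c_*=\frac{\xi_*}{24(1-e^{-\xi_*})^2}=0.1147\ldots$$

**Theorem 4.** *Fix $c>0$.*

*(a) If $c<c_*$ and $p\le cn^{-2}$, then a.a.s. $\Gamma$ is locally indicable, and hence left-orderable.*

*(b) If $c>c_*$ and $p\ge cn^{-2}$, then a.a.s. $\Gamma$ is trivial or not locally indicable.*

The best constant in (A) for arbitrary left orders therefore lies in $[0.1147,\,0.244]$. I do not determine it.

## 2. Conventions and quoted results

All but at most $12n^2$ of the $8n^3$ words of length 3 lie in $W$. A word has three *positions*. A position *lies in* $U\subseteq S$ if its letter is in $U^\pm$, and $U$ *spans* the word if all three positions lie in $U$. We pass to subsequences when splitting into ranges of $p$.

**(Q1)** [ALŚ, Corollary 10] If $p\le n^{-7/4}$, then a.a.s. every generator is non-trivial in $\Gamma$.

**(Q2)** [W] Let $X$ be a connected 2-complex. Suppose that every combinatorial immersion $Y\to X$, with $Y$ finite and connected, has $\chi(Y)\le0$ or $\pi_1Y=1$. Then $\pi_1X$ is locally indicable.

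The remaining facts are used only for Theorem 4. Let $p=cn^{-2}$. Let $H$ be the hypergraph on $S$ whose edges are the triples of distinct generators occurring together in a relator. It is the binomial random 3-uniform hypergraph with edge probability $1-(1-p)^{48}$, so it a.a.s. has $(8c+o(1))n$ edges. Its *core* $K$ is its largest subhypergraph of minimum degree at least 2. We also write $K$ for the vertex set of the core.

**(Q3)** [FP, Theorem 2.3] If $c<c_*$, then a.a.s. every $U\subseteq S$ contains at most $|U|$ edges of $H$.

**(Q4)** [CFP, Theorem 1.1] If $c>c_*$, then a.a.s. the incidence matrix of $K$ has rank $|K|-o(n)$ over $\mathbb F_2$.

**(Q5)** (Kim's Poisson cloning theorem; see [FP, Theorems 3.2 and 3.3].) If $c>c_*$, a property holds a.a.s. for $K$ provided it holds a.a.s. in the following model, for certain constants $\beta>0$ and $\xi>\xi_*$. There are $(\beta+o(1))n$ vertices. Their degrees $d_v$ are independent Poisson variables of parameter $\xi+o(1)$, conditioned to be at least 2. Vertex $v$ receives $d_v$ points, and the points are split uniformly at random into triples, with at most two left over.

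## 3. Proof of Theorem 1

Orlef's argument uses the signs of the generators. We also use the inequalities between generators that these signs force.

Let $P\subset S^\pm$ contain exactly one of $s,s^{-1}$ for each $s\in S$. Call a word of length 3 *mixed* if it has letters in both $P$ and $P^{-1}$. After rotation and possibly inversion, a mixed word has the form $xyz^{-1}$ for a unique $(x,y,z)\in P^3$. Each triple arises from exactly six words.

Call a family of words *admissible* if, for some $P$:

* all its words are mixed;
* the digraph on $P$ with an arc $x\to z$ for each word is acyclic;
* the digraph on $P$ with an arc $y\to z$ for each word is acyclic.

Subfamilies of an admissible family are admissible.

**Lemma 3.1.** *If $\Gamma$ is left-orderable and all generators are non-trivial, then $R$ is admissible.*

*Proof.* Let $P$ be the set of positive letters. Every relator is mixed. If $z=xy$ with $x,y>1$, then $x<xy=z$ and $z^{-1}=y^{-1}x^{-1}<y^{-1}$. So elements strictly increase along arcs of the first digraph, and their inverses strictly decrease along arcs of the second. ∎

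Put $g(t)=\max(t,\frac12)^{-2}$ on $[0,1]$. This function is non-increasing and $\int_0^1\log g=1$. Let $G_d$ be the expected value of $g$ at the maximum of $d$ independent uniform points of $[0,1]$, with $G_0=g(0)$. Integration gives
$$G_2=1+2\log2,\qquad G_d=\frac{d-2^{3-d}}{d-2}\quad(d\ne2).$$
The next lemma uses an encoding in the spirit of parking functions.

**Lemma 3.2.** *Fix $z_1,\dots,z_m\in[n]$ and put $d_v=|\{i:z_i=v\}|$. Let $x_1,\dots,x_m$ be independent and uniform in $[n]$. The digraph with arcs $x_i\to z_i$ is acyclic with probability at most $e^{-n}\prod_vG_{d_v}$.*

*Proof.* For $t\in[n]^m$ put $T_v(t)=\max\{t_i:z_i=v\}$, with $\max\emptyset=0$.

Suppose $x=(x_i)$ gives an acyclic digraph. List the vertices as $v_1,\dots,v_n$, where $v_k$ is the least unlisted vertex whose in-neighbours have all been listed. Define $t$ by $x_i=v_{t_i}$. Then $v_k$ is the least unlisted $v$ with $T_v(t)\le k-1$. Hence $t$ determines the list, and so determines $x$. Moreover,
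$$\prod_v g\big(T_v(t)/n\big)\ge\prod_{k=0}^{n-1}g(k/n)\ge e^n.$$

Since $x\mapsto t$ is injective, it suffices to bound the probability that the left side is at least $e^n$ for a uniform $t\in[n]^m$. For such $t$ the variables $T_v$ are independent. Writing $t_i=\lceil nu_i\rceil$ with $u_i$ uniform in $[0,1]$ shows that $\mathbb E\,g(T_v/n)\le G_{d_v}$. Markov's inequality finishes the proof. ∎

**Lemma 3.3.** *Let $\alpha=1.95$ and $m=\lceil\alpha n\rceil$. A family of $m$ independent uniform words of $(S^\pm)^3$ is admissible with exponentially small probability.*

*Proof.* Fix one of the $2^n$ sets $P$. All words are mixed with probability $(3/4)^m$. Given this, the triples $(x_i,y_i,z_i)$ are independent and uniform in $P^3$. Given also the $z_i$, the two digraphs are independent. By Lemma 3.2, the probability of admissibility is at most
$$2^n(3/4)^m e^{-2n}\,\mathbb E\prod_vG_{d_v}^2. \tag{1}$$
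For any $\lambda>0$,
$$\mathbb E\prod_vG_{d_v}^2=\frac{m!}{n^m}\sum_{d_1+\dots+d_n=m}\ \prod_v\frac{G_{d_v}^2}{d_v!}\le\frac{m!}{(\lambda n)^m}\Psi^n,\qquad \Psi=\sum_{d\ge0}\frac{\lambda^dG_d^2}{d!}.$$
Take $\lambda=2.8$. The first terms of $\Psi$ are bounded as follows.

| $d$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $G_d$ | 4 | 3 | 2.3862… | 2 | 7/4 | 19/12 | 47/32 | 111/80 | 85/64 |
| term at most | 16 | 25.2 | 22.33 | 14.64 | 7.85 | 3.60 | 1.45 | 0.52 | 0.17 |

The sequence $G_d$ is non-increasing, so from $d=8$ on consecutive terms have ratio less than $1/3$. Thus $\Psi\le91.59+\frac32\cdot0.17<92$. By Stirling's formula, (1) is at most $e^{(\theta+o(1))n}$, where
$$\theta=\log184-2-\alpha\Big(1+\log\frac{4\lambda}{3\alpha}\Big).$$
Here $\log184<5.2150$ and $\log\frac{4\lambda}{3\alpha}=\log\frac{224}{117}>0.6494$. So $\theta<3.2150-3.2163<0$. ∎

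*Proof of Theorem 1.* For $p>n^{-7/4}$ the result follows from Theorem 3, which is proved independently below. Let $0.244n^{-2}\le p\le n^{-7/4}$.

Since $8\cdot0.244>1.95$, a.a.s. $|R|\ge m$. A random sequence of $m$ distinct relators is then distributed as the family in Lemma 3.3, conditioned on its words being distinct and cyclically reduced. That condition has probability $(1-O(1/n))^m$, which is bounded away from 0. Hence a.a.s. $R$ is not admissible. Apply Lemma 3.1 and (Q1). ∎

## 4. Proof of Theorem 2

Put $D=24pn^2\ge24$. Borrowing a term from coding theory, call $U\subseteq S$ a *stopping set* if no relator has exactly one position in $U$. Unions of stopping sets are stopping sets. The generators lying outside any given subgroup of $\Gamma$ form a stopping set; for kernels, this observation underlies [O, Lemma 4.1].

### 4.1. The set $U$ and the group $Q$

Let $w(U)=r_2+2r_3$, where $r_j$ is the number of relators with exactly $j$ positions in $U$.

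**Lemma 4.1.** *A.a.s. every stopping set $U$ with $|U|\le n/2$ satisfies $|U|\le n/D$ and $w(U)\le|U|$. If $D\ge0.6\log n$, then a.a.s. every such non-empty set with $w(U)\ge|U|-1$ consists of one unused generator.*

*Proof.* Let $|U|=k\le n/2$. There are $24k(n-k)(n-k-\frac12)$ words of $W$ with exactly one position in $U$. For large $n$, the set $U$ is therefore stopping with probability at most $e^{-Dk/5}$. If $k\le n/24$, the probability is at most $e^{-0.9Dk}$.

For $k>n/D$ we have $\binom nk\le(eD)^k$. Put $\rho=eDe^{-D/5}<0.54$. The expected number of stopping sets with $n/D<k\le n/2$ is at most $3\rho^{\lceil n/D\rceil}$. This tends to 0, as one sees by treating $D\le\sqrt n$ and $D>\sqrt n$ separately.

Now let $k\le n/D$ and put $z=n/(Dk)\ge1$. The variable $w(U)$ is independent of the event that $U$ is stopping, and
$$\mathbb E z^{w(U)}\le\exp(24k^2npz+8k^3pz^2)\le e^{2k}.$$
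So the expected number of stopping sets of size $k$ with $w(U)\ge k+j$ is at most
$$(en/k)^k e^{-0.9Dk}e^{2k}z^{-k-j}=(Dk/n)^j\sigma^k,\qquad \sigma=e^3De^{-0.9D}<\tfrac12.$$
For $j=1$ the sum over $k$ is $O(1/n)$, which proves the first assertion.

If $D\ge0.6\log n$, then $n\sigma^2\to0$. The second assertion follows by taking $j=-1$ for $k\ge2$, and $j=0$ for $k=1$. ∎

Assume the conclusions of the lemma, and let $U$ be the union of all stopping sets of size at most $n/2$. A union of two such sets has size at most $2n/D\le n/2$, so is again one of them. Hence $U$ is stopping and $|U|\le n/D=1/(24pn)$.

The group $Q$ has generators $U$. Its relators are those that meet $U$, with the letters outside $U^\pm$ deleted. Each has length 2 or 3. Form the bipartite incidence multigraph of this presentation, with one edge for each position.

The generators $U'$ of a component form a stopping set, and the component has $w(U')-|U'|$ more edges than vertices. So $w(U')\ge|U'|-1$, which gives (c). Also $w(U')\le|U'|$, so each component has at most one cycle.

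As long as some generator has degree 1, delete it together with its relator. This is a Tietze transformation. At the end only isolated generators and disjoint cycles remain. A cycle presents a group
$$\langle t_1,\dots,t_l\mid t_i=t_{i+1}^{\pm1},\ i\in\mathbb Z/l\rangle,$$
which is $\mathbb Z$ or $\mathbb Z/2$. So $Q$ has the stated form.

### 4.2. Proof of (a)

A homomorphism to a left-ordered group gives each generator a sign in $\{+,0,-\}$. Fix a sign vector with $un$ zeros, where $u\le\frac12$. A word that has a non-zero letter but no two letters of opposite signs cannot be a relator. The number of such words is
$$2\big((1+u)^3-(2u)^3\big)n^3=2(1+3u+3u^2-7u^3)n^3\ge2n^3.$$
So the probability that any such vector comes from a homomorphism is at most $3^ne^{-2n+12}\to0$.

Thus a.a.s., for every homomorphism to a left-orderable group, the generators outside the kernel form a stopping set of size less than $n/2$. They lie in $U$, so the homomorphism factors through $Q$. Left-orderable groups are torsion-free, so it factors through $F$. ∎

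### 4.3. Proof of (b)

We show that an action in which many generators move a point has a certificate of only $6n$ bits.

**Lemma 4.2.** *Let the free group on $S$ act on $S^1$ by homeomorphisms, and suppose that more than $n/2$ generators move the point $x$. Then there are $A,B,C\subseteq S^\pm$ with $|A||B||C|\ge\frac2{225}(2n)^3$ such that $abc(x)\ne x$ for all $(a,b,c)\in A\times B\times C$.*

*Proof.* Let $\nu$ be the law of $s(x)$ for a uniform letter $s$. For $I,J\subseteq S^1$, the sets
$$A=\{a:a^{-1}(x)\in J\},\quad B=\{b:b(I)\cap J=\emptyset\},\quad C=\{c:c(x)\in I\} \tag{2}$$
satisfy $abc(x)\neq x$. The densities of $A$ and $C$ in $S^\pm$ are $\nu(J)$ and $\nu(I)$.

*Case 1: some point $y$ has mass greater than $4/5$.* Then $y\ne x$. More than $3/5$ of the letters satisfy $s(x)=s^{-1}(x)=y$, and so exchange $x$ and $y$. Take $A=B=C$ to be this set of letters. Then $abc(x)=y$.

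*Case 2: some point $y$ has mass in $[1/5,4/5]$.* Use (2) with $I=\{y\}$. For one of the choices $J=\{y\}$ and $J=S^1\setminus\{y\}$, the set $B$ has density at least $1/2$. The product of the densities is at least $1/50$.

*Case 3: all points have mass less than $1/5$.* Collecting atoms in cyclic order gives three disjoint arcs $I_1,I_2,I_3$, each of mass at least $1/5$.

For each letter $b$, at least two of the nine sets $b(I_i)\cap I_j$ are empty. This is clear if every $b(I_i)$ misses some $I_j$. Otherwise some arc $b(I_i)$ meets all three arcs, and therefore contains one of them. The other two images then miss that arc.

So some pair $(I,J)=(I_i,I_j)$ gives a set $B$ of density at least $2/9$ in (2). The product of the densities is at least $2/225$. ∎

There are at most $2^{6n}$ triples $(A,B,C)$. For $p\ge60n^{-2}$, the probability that some triple of the size in the lemma yields no relator $abc$ is at most
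$$2^{6n}\exp\big(-60\cdot\tfrac{16}{225}\,n+O(1)\big).$$
This tends to 0, since $64/15>4.26>6\log2$.

Hence a.a.s., for every action of $\Gamma$ on $S^1$ and every point $x$, at most $n/2$ generators move $x$. These generators form a stopping set, so they lie in $U$. As $x$ is arbitrary, $S\setminus U$ acts trivially. ∎

## 5. Proof of Theorem 3

For fixed $k$, the number of words of $W$ meeting a given set of $k$ generators is $24kn^2+O(n)$. At $p=(\log n+t)/(24n^2)$, the $k$-th factorial moment of the number of unused generators thus tends to $e^{-kt}$. That number is asymptotically Poisson, so $\mathbb P(\tau\le p)\to e^{-e^{-t}}$. In particular, a.a.s. $p_-<\tau<p_+$, where
$$p_-=\frac{0.9\log n}{24n^2},\qquad p_+=\frac{2\log n}{24n^2}.$$

Let $U$ be the set of unused generators at $p_-$. Its expected size is $(1+o(1))n^{0.1}$, so a.a.s. $|U|\le n^{0.2}$. Then at most $24n^{1.4}$ words have two or more positions in $U$. Conditionally on the relators at $p_-$, a.a.s. none of these words appears by time $p_+$. So at time $\tau$, each $s\in U$ occurs in a relator whose other two positions lie outside $U$.

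By Theorem 2 at $p_-$, a.a.s. every homomorphism from $\Gamma(n,\tau)$ to a left-orderable group or to $\mathrm{Homeo}(S^1)$ kills $S\setminus U$. By the previous paragraph it also kills $U$.

For $p\ge\tau$, the group $\Gamma(n,p)$ is a quotient of $\Gamma(n,\tau)$. For $p<\tau$, an unused generator gives a map onto $\mathbb Z$. ∎

## 6. Proof of Theorem 4(a)

Let $X$ be the presentation complex and $L$ the link of its vertex. The multigraph $L$ has vertex set $S^\pm$. A relator $abc$ contributes three edges, or *corners*: $\{a^{-1},b\}$, $\{b^{-1},c\}$ and $\{c^{-1},a\}$. There are no loops, since relators are cyclically reduced.

For $T\subseteq R$, let $N(T)$ be the set of generators occurring in $T$. Let $\kappa_\ell(T)$ be the number of cycles of length at most $\ell$ in $L$ whose corners all come from $T$.

**Lemma 6.1.** *Suppose that for some $\ell$,*
$$|N(T)|\ge(1+3/\ell)|T|+\kappa_\ell(T)\qquad\text{for all }T\subseteq R. \tag{3}$$
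*Then $\Gamma$ is locally indicable.*

*Proof.* We verify the hypothesis of (Q2). Let $Y\to X$ be an immersion with $Y$ finite and connected. After collapsing, we may assume that no edge lies on exactly one side of a 2-cell. If $Y$ is now a graph, it is a tree or has $\chi(Y)\le0$.

Otherwise let $Y'$ be the union of its closed 2-cells. Since $Y$ is connected, $Y\setminus Y'$ has at least as many edges as vertices. So $\chi(Y)\le\chi(Y')$.

Let $f_r$ be the number of 2-cells over the relator $r$, and put $T_j=\{r:f_r\ge j\}$ for $j\ge1$. Then $Y'$ has $f=\sum_j|T_j|$ two-cells.

If $s$ occurs in $r$, local injectivity gives at least $f_r$ edges over $s$. So $Y'$ has at least $\sum_j|N(T_j)|$ edges.

Each vertex link of $Y'$ embeds in $L$ and has minimum degree at least 2. Choose a cycle in each link. There are $3f$ corners in all, so at most $3f/\ell$ vertices choose a cycle longer than $\ell$. A given cycle of $L$ is chosen by at most $\min f_r$ vertices, where $r$ ranges over the relators contributing to it. So $Y'$ has at most $3f/\ell+\sum_j\kappa_\ell(T_j)$ vertices.

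Summing (3) over the sets $T_j$ gives $\chi(Y')\le0$. ∎

Condition (3) passes to subsets of $R$. It therefore suffices to prove it a.a.s. at $p=cn^{-2}$, where $c<c_*<1/8$.

**Step 1. There is $\varepsilon>0$ such that a.a.s. every $U\subseteq S$ spans at most $(1-\varepsilon)|U|$ relators.**

Let $\delta=1/256$, $k\le\delta n$ and $t=\lceil3k/4\rceil$. The probability that some set of $k$ generators spans at least $t$ relators is at most
$$(en/k)^k(8ek^3p/t)^t\le(en/k)^k(2k/n)^{3k/2}\le\big(8\sqrt{k/n}\big)^k.$$
The sum over $1\le k\le\delta n$ tends to 0.

For larger sets, choose $\eta>0$ with $c+\eta<c_*$, and put $\varepsilon=\eta\delta^3/2$. At $p'=(c+\eta)n^{-2}$, the expected number of relators that repeat a generator, or have the same generators as another relator, is $O(1)$. By (Q3), a.a.s. every $U$ spans at most $|U|+\log n$ relators at $p'$.

Condition on the relators at $p$; a.a.s. there are at most $n$. Suppose that some $U$ with $|U|\ge\delta n$ spans more than $(1-\varepsilon)|U|$ of them, and fix one such $U$. Raising $p$ to $p'$ adds a binomial number of relators spanned by $U$, with mean at least $(8-o(1))\eta\delta^3n$. With conditional probability $1-o(1)$, the set $U$ then spans at least $|U|+\varepsilon n$ relators. So the supposition has probability $o(1)$. This proves Step 1.

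In particular, a.a.s. $|N(T)|\ge(1+\varepsilon)|T|$ for all $T\subseteq R$. Fix an integer $\ell\ge6/\varepsilon$.

**Step 2. For each fixed $t_0\ge\ell$, a.a.s. (3) holds whenever $|T|\le t_0$.**

The expected number of sets of $t$ relators on at most $2t-1$ generators is $O(n^{2t-1}p^t)=O(1/n)$. So a.a.s. $|N(T)|\ge2|T|$ whenever $|T|\le t_0$.

Consider the incidence multigraph of such a $T$, with vertices $T\cup N(T)$ and one edge for each position. Applying the inequality to each component shows that the component has at most one cycle.

A cycle $C$ of $L$ coming from $T$ projects to a closed walk in this multigraph, each corner giving its two positions. The walk does not backtrack, because the two ends of a position lie at different vertices $s,s^{-1}$ of $L$. It therefore winds around the unique cycle of a component. A corner is determined by its two positions, and $C$ repeats no corner. So the walk winds exactly once, and the component determines $C$.

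Since $L$ has no loops, that component contains at least two relators. Hence $\kappa_\ell(T)\le|T|/2$. Together with $|N(T)|\ge2|T|$ and $\ell\ge6$, this gives (3).

**Step 3. Larger sets.**

By Step 2, a.a.s. the cycles of length $k\le\ell$ in $L$ inject into the cycles through $k$ relators in the incidence multigraph of $R$. The expected number of the latter is at most $n^k(48np)^k=O(1)$. So $\kappa_\ell(R)$ is bounded in probability.

If $\kappa_\ell(R)\le\varepsilon t_0/2$, then Step 1 gives (3) for all $|T|>t_0$. Since $t_0$ can be taken arbitrarily large, (3) holds a.a.s. Lemma 6.1 completes the proof. ∎

## 7. Proof of Theorem 4(b)

By Theorem 3 we may assume $p\le n^{-7/4}$. By (Q1), it then suffices to find a non-empty $A\subseteq S$ such that $\langle A\rangle\le\Gamma$ does not map onto $\mathbb Z$.

Fix $c_0\in(c_*,c)$, and first expose the relators at $p_0=c_0n^{-2}$. Let $K$ be the core. A *stopping set of $K$* is a set of its vertices that no edge of $K$ meets exactly once. The next lemma is a standard kind of count in coding theory (compare [OVZ]).

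**Lemma 7.1.** *There is $\delta>0$ such that, for every fixed $\gamma>0$, a.a.s. $K$ has no stopping set of size between $\gamma n$ and $2\delta n$.*

*Proof.* Use the model of (Q5) and condition on the degrees. Put $M=\sum d_v$, and let $n_2$ be the number of vertices of degree 2. Since $\xi>2$, a.a.s.
$$M=\Theta(n),\qquad \sum d_v^2=O(n),\qquad \frac{n_2}M=\frac{\xi}{2(e^\xi-1)}+o(1)<\frac4{25}.$$

A vertex set of total degree $j$ occupies a uniform $j$-subset of the $M$ places in the random partition. So the expected number of stopping sets of total degree $j$ is at most
$$\binom Mj^{-1}\cdot[x^j]\prod_v(1+x^{d_v})\cdot[y^j]\Big((1+y)^2(1+3y^2+y^3)^{\lfloor M/3\rfloor}\Big).$$
For $0<x,y\le1$, this is at most
$$4\binom Mj^{-1}(xy)^{-j}\exp\big(n_2x^2+Mx^3+My^2+My^3\big).$$

Put $t=j/M$, $y=\sqrt{t/2}$ and $x=5y/2$. Using $\binom Mj\ge(ej)^{-1}(e(1-t)/t)^j$, the bound becomes
$$4ej\Big(\tfrac45e^{O(\sqrt t)}\Big)^j.$$
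This is at most $4ej(0.9)^j$ when $t$ is below a small absolute constant.

By Cauchy–Schwarz, a set of at most $2\delta n$ vertices has $t=O(\sqrt\delta)$. Choose $\delta$ small and sum over the relevant $j\ge\gamma n$. ∎

Let $U$ be the union of all stopping sets of $K$ of size at most $2\delta n$. As in Section 4.1, the lemma shows that $U$ is a stopping set of $K$, and that a.a.s. $|U|=o(n)$. By Cauchy–Schwarz, only $o(n)$ edges of $K$ meet $U$. Put $A=K\setminus U$, which is non-empty.

Let $V$ be the space of functions $\phi:A\to\mathbb Q$ that sum to zero along every relator spanned by $A$, where $\phi(s^{-1})=-\phi(s)$. A.a.s. it has two properties.

1. *Its dimension is $o(n)$.* By (Q4), the edges inside $A$ have rank $|K|-o(n)$ over $\mathbb F_2$. The corresponding signed equations have at least this rank over $\mathbb Q$.
2. *Every non-zero $\phi\in V$ has support of size at least $\delta n$.* If $Z$ is the support, then $Z\cup U$ is a stopping set of $K$ not contained in $U$. So $|Z\cup U|>2\delta n$.

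Keep $A$ fixed and add relators in $n$ independent rounds. In each round, every word of $W$ is added with probability $(c-c_0)n^{-3}$. The resulting set of relators can be coupled to lie inside $R$. After each round, replace $V$ by the subspace that also satisfies the new relators spanned by $A$.

Suppose $V$ contains some $\phi\ne0$ at the start of a round. At least $\delta^3n^3$ words have all three letters $\phi$-positive. They are cyclically reduced, and adding any one of them lowers $\dim V$. So the round lowers $\dim V$ with conditional probability at least $1-e^{-(c-c_0)\delta^3}$.

The initial dimension is $o(n)$, so a.a.s. $V=0$ after $n$ rounds. Hence every homomorphism $\langle A\rangle\to\mathbb Z$ is zero. ∎
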